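\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\OSp}{OSp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{width}
\newcommand{\ON}{\mathrm{O}(N)}

\title[McShane Identities with Extended Supersymmetry]{McShane Identities and Mirzakhani Kernels with Extended Supersymmetry from Double Dimer Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
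Turiaci and Witten based their recursion for $N=2$ super volumes on an analogue of the McShane--Mirzakhani identity. We prove this identity, and its extension to $\OSp(N|2)$ for every $N\ge2$, on surfaces of arbitrary genus. Convergence comes from the double dimer expansion of Musiker, Ovenhouse, and Zhang. We then integrate the summands over the moduli of a pair of pants, which gives the Mirzakhani kernels for all $N$ in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\setlength{\parskip}{0.6em}

\section*{Introduction}

Let $S$ be a hyperbolic surface with a boundary geodesic $\beta$ of length $L$. The \emph{McShane--Mirzakhani identity} \cite{McS,Mir} writes $L$ as an infinite sum, with one term for each embedded pair of pants having $\beta$ as a cuff. The summands are the \emph{kernels} of Mirzakhani's recursion for Weil--Petersson volumes.

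Stanford and Witten \cite{SW} derived a version of this theory for the supergroup $\OSp(1|2)$, at a physical level of rigor. There a pair of pants has odd moduli, and the kernel is obtained by integrating them out of the summand. Huang, Penner, and Zeitlin \cite{HPZ} proved the identity for the once-punctured torus, using the coordinates of \cite{PZ}. Norbury \cite{Nor} proved the volume recursion by algebraic geometry.

Less is known for \emph{extended} supersymmetry, where the group is $\OSp(N|2)$ with $N\ge2$ and each closed geodesic carries a holonomy in the continuous group $\ON$. For $N=2$, coordinates were constructed in \cite{IPZ}, and Turiaci and Witten \cite{TW} found an identity and its kernel by the method of \cite{SW}. To our knowledge their identity has not been proved on any surface. For larger $N$, densities of states and candidate matrix models have been studied \cite{HST,Joh}, but we know of no identity and no geometric computation of a kernel.

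In a different direction, Musiker, Ovenhouse, and Zhang \cite{MOZ1} expanded the super $\lambda$-lengths of a polygon, and certain $\mu$-invariants, as sums over double dimer covers of a snake graph. The odd variables sit at the ends of the cycles. We use their expansion as an estimate. The even weight of a double dimer cover is the geometric mean of the weights of two ordinary covers, so the Cauchy--Schwarz inequality bounds the contribution of each arrangement of cycles by classical $\lambda$-lengths.

This paper supplies the identity and the kernels for every $N\ge2$. Put
\begin{equation}\label{eq:Phi}
\Phi(x,w)=\log\left(1+e^{-x}w+e^{-2x}\right).
\end{equation}
Theorem \ref{thm:main} expresses the super length $L$ as a convergent sum of terms
\[
\Phi\left(\tfrac{s-L}4,\ \sigma\cdot O\theta\right)-\Phi\left(\tfrac{s+L}4,\ \sigma\cdot\theta\right),
\]
two for each pair of pants. Here $s$ is the sum or difference of the other two cuff lengths, $\theta$ and $\sigma$ are vectors of $\mu$-invariants, and $O$ is the holonomy of $\beta$. Theorem \ref{thm:kernel} shows that the integral of such a term over the moduli of the pants is diagonal in the irreducible representations of $\ON$. For highest weight $\lambda$, the function $\Phi$ is replaced by
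\[
\prod_{i=1}^{\lfloor N/2\rfloor}\left(\left(\lambda_i+\tfrac N2-i\right)^2-\tfrac14\partial_x^2\right)
\quad\text{applied to}\quad
\begin{cases}\log(1+e^{-2x})&N\text{ even},\\ 1/(2\cosh x)&N\text{ odd}.\end{cases}
\]
We do not justify integrating the identity term by term over the noncompact moduli space of $S$, so the volume recursion itself is not claimed (see Question \ref{q:volumes}).

The paper is arranged in eight sections.
\begin{itemize}
\item In Section 1, we fix conventions for $\OSp(N|2)$ and super hyperbolic surfaces.
\item In Section 2, we recall the classical gaps and compute their super widths.
\item Section 3 gives the double dimer expansion along a strip of ideal triangles.
\item Section 4 turns the expansion into a H\"older estimate for the super boundary map.
\item Section 5 proves the identity (Theorem \ref{thm:main}).
\item In Section 6, we write the Haar measure on the moduli of pants in coordinates.
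\item In Section 7, we evaluate the kernels (Theorem \ref{thm:kernel}).
\item Finally, Section 8 contains examples and open questions.
\end{itemize}

\section{Extended Super-Teichm\"uller Theory}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a real Grassmann algebra on $m$ generators. The \emph{body} $x^\flat$ of an element is its constant term, and $x-x^\flat$ is its \emph{soul}. An even element is \emph{positive} if its body is. Smooth functions extend to even elements by Taylor expansion. The norm of a matrix over $\Lambda$ is the sum of the operator norms of its coefficients in the monomial basis. This norm is submultiplicative.

\begin{lemma}\label{lem:product}
If $\|Y_i^\flat\|\le1$ and $\|Y_i-Y_i^\flat\|\le C$ for all $i$, then $\|Y_1\cdots Y_n\|\le(1+nC)^m$.
\end{lemma}
\begin{proof}
Split each factor into body and soul. Terms with more than $m$ souls vanish, so the norm is at most $\sum_{j\le m}\binom njC^j$.
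\end{proof}

Consider column vectors $v=(x,\phi,y)$ with $x,y\in\Lambda_0$ and $\phi\in\Lambda_1^N$. We number the three blocks $0,1,2$ and use the antisymmetric form
\[
\langle v,v'\rangle=xy'-yx'+\phi\cdot\phi'.
\]
Note that $\phi\cdot\phi=0$. An identity involving an arbitrary odd vector is understood to hold also after more generators are adjoined to $\Lambda$. The group $\OSp(N|2)$ consists of the matrices which preserve the form and whose $(i,j)$ block has the parity of $i+j$. We set $G=\OSp(N|2)/\{\pm I\}$. It contains
\[
E_+(h,\eta)=\begin{pmatrix}1&\eta^T&h\\0&I&\eta\\0&0&1\end{pmatrix},\quad
E_-(h,\eta)=\begin{pmatrix}1&0&0\\\eta&I&0\\h&-\eta^T&1\end{pmatrix},\quad
\Delta(t,U)=\begin{pmatrix}t&0&0\\0&U&0\\0&0&t^{-1}\end{pmatrix},
\]
where $h,t,U$ are even, $\eta$ is odd, and $U^TU=I$. Each family is a group, and the third normalizes the other two. For $N=1$, compare \cite{MOZ2}.

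A \emph{super point} is a vector with nonzero body, up to an invertible even factor. It is \emph{finite} if $x$ is invertible, and we then represent it by $(1,\zeta,z)$. For finite points,
\begin{equation}\label{eq:pairing}
\langle v,v'\rangle=z'-z+\zeta\cdot\zeta'.
\end{equation}
We write $0=(1,0,0)$ and $\infty=(0,0,1)$. Bodies of super points lie in $\mathbb{RP}^1$, on which $G$ acts through $\mathrm{PSL}_2(\mathbb R)$. An element of $G$ is \emph{hyperbolic} if its image there is.

\begin{lemma}\label{lem:group}\
\begin{itemize}
\item[$(a)$] $G$ is transitive on pairs of super points with distinct bodies. The stabilizers of $0$ and $\infty$ consist of the products $E_+\Delta$ and $E_-\Delta$, respectively.
\item[$(b)$] If $g_{00}$ is invertible, then $g=E_-(z,\zeta)\,\Delta(g_{00},U(g))\,E_+(h,\eta)$ for unique $z,\zeta,h,\eta$, where $U(g)=g_{11}-g_{10}g_{00}^{-1}g_{01}$ is orthogonal.
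\item[$(c)$] A hyperbolic element fixes exactly one super point over each fixed point of its body. It is conjugate to $\Delta(-e^{-\ell/2},O)$ with $\ell$ positive, which acts by
\begin{equation}\label{eq:action}
(z,\zeta)\mapsto(e^\ell z,\,-e^{\ell/2}O\zeta).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Use $\mathrm{SL}_2(\mathbb R)$ and $E_-$ to move the first point to $0$. The second is then of the form $E_+(h,\eta)\infty$. An element fixing $0$ and $\infty$ preserves their orthogonal complement, so it is some $\Delta(t,U)$. This gives $(a)$. For $(b)$, choose $E_-$ so that $E_-^{-1}g$ fixes $0$, and compare entries.

For $(c)$, the derivative of the body at a fixed point has eigenvalues of modulus $e^{\pm\ell^\flat}$ and $e^{\pm\ell^\flat/2}$. None equals $1$, so the fixed point equation has a unique solution, found degree by degree in $\Lambda$. Now apply $(a)$.
\end{proof}

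We call $\ell$ the \emph{super length} of the element, and the conjugacy class of $O$ its \emph{holonomy}. For $N=1$, the value $O=1$ is Neveu--Schwarz and $O=-1$ is Ramond.

\begin{definition}
Let $S=\widetilde S/\Gamma$ be a compact connected oriented hyperbolic surface with nonempty geodesic boundary, where $\widetilde S$ lies in the upper half-plane and $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$. An \emph{$N$-super structure} on $S$ is a homomorphism $\rho\colon\Gamma\to G$ lifting the inclusion of $\Gamma$.
\end{definition}

From now on we fix $\rho$, assume that $S$ is not a pair of pants, and use the same letter for an element of $\Gamma$ and its image. Each fixed point $x$ of a nontrivial element of $\Gamma$ has a lift $\hat x$ by Lemma \ref{lem:group}$(c)$, and $x\mapsto\hat x$ is equivariant.

\section{Pairs of Pants, Gaps, and Widths}

\subsection{The Classical Gaps}

Fix a boundary component $\beta$, with super length $L$ and holonomy $O$. After conjugation, $\beta$ lifts to the imaginary axis, $\widetilde S$ lies to its right, and the stabilizer of the axis is generated by $A=\Delta(-e^{-L/2},O)$.

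Let $\mathcal P$ be the set of geodesic pairs of pants in $S$ with embedded interior and with $\beta$ as a cuff. Call the other cuffs of $P\in\mathcal P$ by the names $\gamma_1,\gamma_2$, with $\gamma_1$ in the interior of $S$, and let $\ell_1,\ell_2$ be their super lengths. The seams from $\beta$ to $\gamma_1$ and $\gamma_2$ have lifts starting on the imaginary axis. Two consecutive ones end on lifts of $\gamma_1$ and $\gamma_2$ with endpoints
\[
0<x_1^-<x_1^+<x_2^-<x_2^+<Ax_1^-.
\]
If $B_i$ is the primitive translation from $x_i^-$ to $x_i^+$, then $A=B_2B_1$. The next two consecutive seams give the pair $(B_2,AB_1A^{-1})$ in place of $(B_1,B_2)$.

\begin{definition}
If $\gamma_2$ is interior, the \emph{gaps} of $P$ are $(x_1^+,x_2^-)$, $(x_2^+,Ax_1^-)$, and their translates by powers of $A$. If $\gamma_2\subset\partial S$, the gaps are $(x_1^+,Ax_1^-)$ and its translates. We write $|P|$ for the total hyperbolic length of the interior cuffs of $P$.
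\end{definition}

\begin{theorem}[\cite{Mir,TWZ}; \cite{BS,Riv}]\label{thm:classical}
The gaps of all $P\in\mathcal P$ are pairwise disjoint, and their union has full measure in $(0,\infty)$. There is a constant $C$ such that each gap of $P$ has length at most $Ce^{-|P|/2}$ in the coordinate $\log x$, and at most $C(1+t)^C$ pants have $|P|\le t$.
\end{theorem}

Every gap endpoint $x$ is an endpoint of a lift of an interior cuff. The vertical geodesic from $\infty$ to $x$ projects to a simple geodesic, since it covers an edge of an ideal triangulation of $P$.

\subsection{Super Widths}

\begin{definition}
A \emph{potential} is a smooth $\Lambda$-valued function $F$, defined on finite super points with $z$ positive, such that $F(Av)=F(v)+L$. The \emph{$F$-width} of an interval $(x,y)$ between fixed points is $F(\hat y)-F(\hat x)$. We let $\wid_F(P)$ be the sum of the $F$-widths of the gaps of $P$, taken modulo $A$.
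\end{definition}

The potential $\log z$ measures a gap by projecting it to the boundary geodesic, as in \cite{SW,TW}. For $N\ge2$, simpler formulas come from pairing a point with its translate:
\[
F_0(z,\zeta)=\log\left((e^L-1)z-e^{L/2}\,\zeta\cdot O\zeta\right).
\]
For $N\le1$ the two potentials differ by a constant.

Represent $B_1$ and $B_2$ by the matrices whose eigenvalues at their fixed points are negative. Let $v_0=\hat x_1^{\pm}$ and $v_1=\hat x_2^-$, and let $v_{i+2}$ be the super point $Av_i$, for all $i\in\mathbb Z$. Write $v_i=(1,\zeta_i,z_i)$, and set
\[
s=\pm\ell_1+\ell_2,\qquad h_{ij}=\langle v_i,v_j\rangle,\qquad
\theta=\frac{\zeta_1-\zeta_0}{\sqrt{h_{01}}},\qquad
\sigma=\frac{\zeta_2-\zeta_1}{\sqrt{h_{12}}}.
\]
The odd vectors $\theta,\sigma$ are the \emph{$\mu$-invariants} of the triangles $(\infty,v_0,v_1)$ and $(\infty,v_1,v_2)$. The map $\pi_i(x,\phi,y)=\phi-x\zeta_i$ identifies $v_i^\perp/\Lambda_0v_i$ with $\Lambda_1^N$. The holonomies of $B_1$ and $B_2$ are therefore represented by the matrices $O_1,O_2$ with $\pi_0B_1=O_1\pi_0$ on $v_0^\perp$ and $\pi_1B_2=O_2\pi_1$ on $v_1^\perp$.

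\begin{prop}\label{prop:pants}
With $R(\theta)=I-\theta\theta^T$ and $\Phi$ as in \eqref{eq:Phi}, we have
\begin{itemize}
\item[$(a)$] $h_{12}/h_{01}=e^{(s+L)/2}$;
\item[$(b)$] $F_0(v_1)-F_0(v_0)=\Phi\left(\frac{s-L}4,\sigma\cdot O\theta\right)-\Phi\left(\frac{s+L}4,\sigma\cdot\theta\right)$;
\item[$(c)$] $O=R(\sigma)\,O_2\,R(\theta)\,O_1$.
\end{itemize}
\end{prop}
\begin{proof}
As matrices, $A=\epsilon B_2B_1$ for a sign $\epsilon$. Then
\[
-e^{-L/2}h_{12}=\langle v_1,Av_0\rangle=\epsilon\langle B_2^{-1}v_1,B_1v_0\rangle=-\epsilon e^{s/2}h_{01}.
\]
Both $h_{01}$ and $h_{12}$ are positive, so $\epsilon=1$ and $(a)$ holds.

By \eqref{eq:action}, $h_{23}=e^Lh_{01}$ and $\zeta_3-\zeta_2=-\sqrt{h_{23}}\,O\theta$. Expanding \eqref{eq:pairing} gives the super Ptolemy relations
\[
h_{02}=h_{01}+h_{12}+\sqrt{h_{01}h_{12}}\ \sigma\cdot\theta,\qquad
h_{13}=h_{12}+h_{23}+\sqrt{h_{12}h_{23}}\ \sigma\cdot O\theta.
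\]
The left side of $(b)$ is $\log(h_{13}/h_{02})$. Divide both relations by $h_{12}$ and use $(a)$.

For $(c)$, suppose that $w=(x,\phi,y)$ is orthogonal to $v_0$ and $v_1$, and put $\eta=\zeta_1-\zeta_0$. Subtracting the two orthogonality conditions gives $\eta\cdot\pi_0w=xh_{01}$. Hence $\pi_1w=\pi_0w-x\eta=R(\theta)\pi_0w$. In the same way, $\pi_2=R(\sigma)\pi_1$ on vectors orthogonal to $v_1$ and $v_2$.

Now take $w$ orthogonal to $v_{-1}$ and $v_0$, with $\pi_0w$ arbitrary. Then $B_1w$ is orthogonal to $v_1,v_0$, and $Aw$ is orthogonal to $v_1,v_2$. So
\[
O\pi_0w=\pi_2Aw=R(\sigma)O_2\,\pi_1B_1w=R(\sigma)O_2R(\theta)O_1\,\pi_0w.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:two}
In both cases, $\wid_{F_0}(P)$ is a sum of two terms of the form $(b)$. The first belongs to $(x_1^+,x_2^-)$ and has $s=\ell_1+\ell_2$. The second comes from the pair $(B_2,AB_1A^{-1})$. If $\gamma_2$ is interior, it belongs to $(x_2^+,Ax_1^-)$ and has $s=\ell_1+\ell_2$. Otherwise it belongs to $(x_2^-,Ax_1^-)$ and has $s=\ell_1-\ell_2$. Following Mirzakhani, we call the sum $\mathcal D$ in the first case and $\mathcal R$ in the second.
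\end{remark}

\section{Snake Graphs and Double Dimer Covers}

Choose an ideal triangulation of the interior of $S$ whose edges spiral to the boundary, and lift it to $\widetilde S$. Exactly one endpoint of each boundary geodesic of $\widetilde S$ is a vertex. We choose the direction of spiraling at $\beta$ so that $\infty$ is a vertex.

For an oriented edge $e=(p,q)$, let $I_e$ be the open arc of $\mathbb{RP}^1$ running from $p$ to $q$ in the positive direction. The triangle on that side of $e$ has a third vertex $w\in I_e$. The \emph{children} of $e$ are $(p,w)$, with sign $+$, and $(w,q)$, with sign $-$. A \emph{chain} is a sequence of edges $e_i=(p_i,q_i)$, $i\ge0$, each a child of the one before. We always assume that $I_{e_0}$ is a bounded interval of $\mathbb R$.

Choose \emph{frames} $g_e\in G$ with $g_e0=\hat p$ and $g_e\infty=\hat q$, equivariantly under $\Gamma$. Along a chain, put $g_i=g_{e_i}$. By Lemma \ref{lem:group}$(a)$,
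\begin{equation}\label{eq:transition}
T_i=g_{i-1}^{-1}g_i=E_\pm\left(h_i,\sqrt{h_i}\,\theta_i\right)\Delta(t_i,U_i),
\end{equation}
where the sign is that of $e_i$. Here $h_i$ is positive because the new vertex lies in $I_{e_{i-1}}$. We choose matrix representatives so that $t_i$ and $(g_0)_{00}$ are positive. By equivariance, the $T_i$ belong to a finite set.

Let $(X_0,X_1,X_2)$ be the top row of $g_n$. Then $X_0$ and $X_2$ are super $\lambda$-lengths from $\infty$ to $p_n$ and $q_n$, and
\begin{equation}\label{eq:length}
|I_{e_n}|=q_n-p_n=\frac1{X_0^\flat X_2^\flat}.
\end{equation}
For $n=0$, this and Lemma \ref{lem:group}$(b)$ show that $g_0=E_-T_0$, where $T_0$ has the form \eqref{eq:transition} with sign $+$ and with $h_0,t_0$ positive. So $(X_0,X_1,X_2)$ is also the top row of $T_0T_1\cdots T_n$.

\begin{definition}
A \emph{labeling} is a sequence $a_{-1}=0,a_0,\dots,a_n$ in $\{0,1,2\}$ such that $a_{i-1}\le a_i$ when $T_i$ has sign $+$, and $a_{i-1}\ge a_i$ when $T_i$ has sign $-$. Its \emph{even weight} is
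\[
\wt(a)=\prod_{i=0}^nh_i^{|a_i-a_{i-1}|/2}\,t_i^{\,1-a_i}.
\]
Its \emph{cycle weight} is the ordered product $\Theta(a)=\Theta_0\cdots\Theta_n$, where
\[
\Theta_i=\begin{cases}
1&a_{i-1}\ne1,\ a_i\ne1,\\
\pm\theta_i^TU_i&a_{i-1}\ne1,\ a_i=1\quad(\text{with the sign of }T_i),\\
U_i&a_{i-1}=1,\ a_i=1,\\
\theta_i&a_{i-1}=1,\ a_i\ne1.
\end{cases}
\]
\end{definition}

The triangle $(\infty,p_0,q_0)$ and the triangles of the chain form a polygon with diagonals $e_0,\dots,e_{n-1}$. By \cite[Section 8]{MOZ1}, the sequences $(a_0,\dots,a_{n-1})$ above encode the double dimer covers of its snake graph. Maximal runs of $1$'s are the cycles, and sequences without $1$'s are doubled dimer covers. The value $a_n$ imposes a condition on the last tile.

\begin{prop}\label{prop:dimer}
For $j=0,1,2$ we have $\displaystyle X_j=\sum_{a\,:\,a_n=j}\wt(a)\,\Theta(a)$.
\end{prop}
\begin{proof}
Dropping the index $i$, the two forms of $T_i$ are
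\[
\begin{pmatrix}t&\sqrt h\,\theta^TU&h/t\\0&U&\sqrt h\,\theta/t\\0&0&1/t\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}t&0&0\\t\sqrt h\,\theta&U&0\\th&-\sqrt h\,\theta^TU&1/t\end{pmatrix}.
\]
The $(a_{i-1},a_i)$ block is the $i$th factor of $\wt(a)\Theta(a)$ if the required inequality holds, and is zero otherwise. Expand the product.
\end{proof}

For $N=1$ this is the expansion of \cite[Theorem 6.2]{MOZ1}, in a matrix form like that of \cite{MOZ2}. For larger $N$, a cycle pairs the odd vectors at its two ends through the orthogonal matrices along it.

\section{Double Dimer Estimates}

For quantities attached to a chain $e_0,\dots,e_n$, we write $Y\lesssim y$ if $\|Y\|\le C(n+1)^Cy$, where $C$ depends only on $\Lambda$, $\rho$, the frames, and $e_0$. The next lemma plays the role that the body--soul comparison theorem of \cite{HPZ} plays on the torus.

\begin{lemma}\label{lem:CS}
For $j=0,2$ we have $X_j\lesssim X_j^\flat$ and $X_j^{-1}\lesssim1/X_j^\flat$. Moreover, $X_1\lesssim\sqrt{X_0^\flat X_2^\flat}$.
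\end{lemma}
\begin{proof}
Lemma \ref{lem:product} gives $\wt(a)\lesssim\wt(a)^\flat$ and $\Theta(a)\lesssim1$. The set $Z=\{i:a_i=1\}$ is determined by the positions of the odd factors $\Theta_i$, and $\Theta(a)=0$ if there are more than $m$ of these. So at most $(n+2)^m$ sets $Z$ contribute to Proposition \ref{prop:dimer}.

Fix $Z$. Let $a^\downarrow$ and $a^\uparrow$ be obtained from $a$ by changing every $1$ to $0$ and to $2$, respectively. They are labelings without $1$'s, and each determines $a$. The sign of $a_i-a_{i-1}$ is prescribed, so $\log\wt(a)^\flat$ is an affine function of $a$. Since $a=(a^\downarrow+a^\uparrow)/2$, we get
\[
\wt(a)^\flat=\sqrt{\wt(a^\downarrow)^\flat\,\wt(a^\uparrow)^\flat}.
\]
For $j=0,2$, the sum of $\wt(a)^\flat$ over all labelings without $1$'s ending in $j$ is $X_j^\flat$. By the Cauchy--Schwarz inequality, the sum of $\wt(a)^\flat$ over labelings with the given $Z$ and with $a_n=j$ is therefore at most $X_0^\flat$, $\sqrt{X_0^\flat X_2^\flat}$, or $X_2^\flat$, according as $j=0,1,2$. This proves the bounds on $X_j$. The bounds on the inverses follow from a geometric series with at most $m+1$ terms.
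\end{proof}

Let $\kappa$ be twice the number of edges of the triangulation of $S$. A \emph{run} of a chain is a block of consecutive equal signs. We subtract finite super points using the coordinates $(z,\zeta)$.

\begin{lemma}\label{lem:edge}
There are $C,c>0$ such that every chain from $e_0$ with no run longer than $\kappa+1$ satisfies
\[
|I_{e_n}|\le Ce^{-cn}\qquad\text{and}\qquad\hat q_n-\hat p_n\lesssim|I_{e_n}|^{1/2}.
\]
\end{lemma}
\begin{proof}
We first work with bodies. Put $u=X_2^\flat/X_0^\flat$. A step of sign $+$ replaces $u$ by $(u+h)/t^2$ and multiplies $X_0^\flat X_2^\flat$ by $1+h/u$. A step of sign $-$ replaces $1/u$ by $t^2(1/u+h)$ and multiplies $X_0^\flat X_2^\flat$ by $1+hu$. Thus $u$ is bounded below after a $+$ step and bounded above after a $-$ step. Since runs are bounded, $u$ stays in a compact subset of $(0,\infty)$. The first claim now follows from \eqref{eq:length}.

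Next write $g_n=E_-(z,\zeta)\Delta(X_0,U(g_n))H_n$, where $H_n=E_+(X_2/X_0,X_1^T/X_0)$. Lemma \ref{lem:CS} and the bound on $u$ give $H_n\lesssim1$. Since $\Delta$ normalizes $E_-$,
\[
U(g_n)=U(g_{n-1})\,U(H_{n-1}T_n).
\]
The $(0,0)$ entry of $H_{n-1}T_n$ has body at least $t_n^\flat$, so the formula in Lemma \ref{lem:group}$(b)$ gives $U(H_{n-1}T_n)\lesssim1$. Hence $U(g_n)$ is a product of $n+1$ matrices with orthogonal bodies and polynomially bounded souls. By Lemma \ref{lem:product}, $U(g_n)\lesssim1$.

Now $\hat p_n=(z,\zeta)$. Applying $g_n$ to $\infty$ shows that $\hat q_n=(z',\zeta')$ satisfies
\[
\zeta'-\zeta=\frac{U(g_n)X_1^T}{X_0X_2},\qquad z'-z=\frac1{X_0X_2}-\zeta\cdot(\zeta'-\zeta).
\]
By Lemma \ref{lem:CS}, $\zeta'-\zeta\lesssim|I_{e_n}|^{1/2}$. It remains to bound $\zeta$. Consecutive edges share an endpoint, so
\begin{equation}\label{eq:increment}
\hat p_{i+1}-\hat p_i=0\qquad\text{or}\qquad\hat p_{i+1}-\hat p_i=(\hat q_i-\hat p_i)-(\hat q_{i+1}-\hat p_{i+1}).
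\end{equation}
The odd parts of these increments decay exponentially. So $\zeta$ is uniformly bounded, and the estimate for $z'-z$ follows.
\end{proof}

\begin{definition}
Let $K_e$ be the set of points which lie in every interval $I_{e_n}$ of some infinite chain starting at $e$ with no run longer than $\kappa$.
\end{definition}

Both endpoints of the interval move during the first $\kappa+1$ steps of such a chain. Therefore $K_e$ has positive distance from the endpoints of $I_e$.

\begin{prop}\label{prop:holder}
For $x\in K_e$, the points $\hat p_n$ and $\hat q_n$ have a common limit $\xi(x)$.
\begin{itemize}
\item[$(a)$] For each $0<\alpha<1/2$ there is $C$ with $\|\xi(x)-\xi(y)\|\le C|x-y|^\alpha$ for all $x,y\in K_e$.
\item[$(b)$] If $x$ is an endpoint of a lift of an interior closed geodesic, then $\xi(x)=\hat x$.
\end{itemize}
\end{prop}
\begin{proof}
The limit exists by Lemma \ref{lem:edge} and \eqref{eq:increment}.

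Let $x<y$ in $K_e$. Their chains separate at a vertex $w$ with $x<w<y$. Along the chain of $x$, the right endpoints then decrease from $w$ to $x$, so $\hat w-\xi(x)$ is a sum of differences $\hat q_n-\hat q_{n+1}$. A nonzero difference belongs to the edge $(q_{n+1},q_n)$, which is the other child of $e_n$. Lemma \ref{lem:edge} applies to that edge, and its interval lies inside $(x,y)$. Thus
\[
\|\hat w-\xi(x)\|\le\sum_nC(n+2)^C\,|x-y|^\alpha\,e^{-cn(1/2-\alpha)}\le C'|x-y|^\alpha.
\]
The left endpoints of the chain of $y$ give the same bound for $\xi(y)-\hat w$. This proves $(a)$.

For $(b)$, let $x$ be the attracting fixed point of $\gamma\in\Gamma$. For large $n$, the $e_n$ are the successive edges crossed by the axis of $\gamma$. So there is $k\ge1$ with $e_{n+k}=\gamma e_n$ for all large $n$. Then $\hat p_{n+jk}=\gamma^j\hat p_n$, and this tends to $\hat x$ by Lemmas \ref{lem:group}$(c)$ and \ref{lem:product}.
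\end{proof}

\section{The Main Formula}

Let $\cdots<y_0<y_1<\cdots$ be the vertices joined to $\infty$ by an edge. They form an $A$-invariant discrete subset of $(0,\infty)$, and each $(y_i,y_{i+1})$ is an edge.

\begin{lemma}\label{lem:simple}
Every gap endpoint $x$ lies in $K_{(y_i,y_{i+1})}$ for some $i$.
\end{lemma}
\begin{proof}
Since $x$ is not a vertex, the vertical geodesic $\delta$ from $\infty$ to $x$ crosses an infinite chain starting at some $(y_i,y_{i+1})$. Suppose that this chain has a run longer than $\kappa$. Then $\delta$ crosses more than $\kappa$ consecutive edges at one vertex $p$. At most $\kappa$ ends of edges spiral to any boundary component of $S$, so two of the crossed edges differ by a generator $\tau$ of the stabilizer of $p$.

Change coordinates, and invert $\tau$ if necessary, so that $p=\infty$, $\tau(z)=cz$ with $c>1$, and $\widetilde S$ lies to the right of the imaginary axis. The point $0$ is neither a vertex nor an endpoint of a lift of an interior cuff. So $\delta$ now has endpoints $0<a<b$. It crosses the vertical edges over some $w$ and $cw$, which gives $a<w<cw<b$. Hence $a<ca<b<cb$, and $\delta$ crosses $\tau\delta$. This is impossible, because $\delta$ projects to a simple geodesic.
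\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a compact hyperbolic surface with geodesic boundary, other than a pair of pants, with any $N$-super structure. Let $\beta$ be a boundary component of super length $L$. For every potential $F$,
\[
L=\sum_{P\in\mathcal P}\wid_F(P).
\]
The series converges absolutely, and the sum over $|P|\le t$ differs from $L$ by $O(e^{-ct})$ for every $c<1/4$. In particular,
\[
L=\sum_{P\,:\,\gamma_2\text{ interior}}\mathcal D(P)\ +\sum_{P\,:\,\gamma_2\subset\partial S}\mathcal R(P),
\]
with the summands given by Proposition \ref{prop:pants}$(b)$ and Remark \ref{rem:two}.
\end{theorem}
\begin{proof}
Fix a gap endpoint $x_0$, and put $J=[x_0,Ax_0]$. The gaps are disjoint, so each $A$-orbit of gaps has exactly one member in $J$.

Fix $0<\alpha<1/2$. By Lemma \ref{lem:simple}, the gap endpoints in $J$ lie in finitely many sets $K_e$, and these have positive distances from one another. By Proposition \ref{prop:holder}, the map $x\mapsto\hat x$ is bounded and $\alpha$-H\"older on these endpoints. Since $F$ is smooth,
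\begin{equation}\label{eq:holder}
\|F(\hat x)-F(\hat y)\|\le C|x-y|^\alpha
\end{equation}
for all gap endpoints $x,y\in J$. Theorem \ref{thm:classical} now gives $\|\wid_F(P)\|\le Ce^{-\alpha|P|/2}$, and with it absolute convergence.

Remove from $J$ the gaps of all $P$ with $|P|\le t$. What remains is a union of at most $C(1+t)^C$ closed intervals $[a_i,b_i]$, possibly degenerate, whose ends are gap endpoints. Because the gaps have full measure,
\[
\sum_i(b_i-a_i)\le C\sum_{|P|>t}e^{-|P|/2}\le C'(1+t)^{C}e^{-t/2}.
\]
Telescoping gives the finite identity
\[
L=F(A\hat x_0)-F(\hat x_0)=\sum_{|P|\le t}\wid_F(P)+\sum_i\left(F(\hat b_i)-F(\hat a_i)\right).
\]
By \eqref{eq:holder}, the last sum is bounded by a polynomial in $t$ times $e^{-\alpha t/2}$. Since $\alpha<1/2$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Summing a H\"older function over the gaps of a thin set is familiar from identities for Kleinian groups; see for example \cite{He}. Full measure alone would not suffice for this argument, because odd coordinates vary on the scale of the square root of a gap. The polynomial count in Theorem \ref{thm:classical} absorbs this loss.
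\end{remark}

\section{The Measure on Pairs of Pants}

We now let the pair $(B_1,B_2)$ of Section 2 vary, and regard $G$ as a Lie supergroup. Such pairs form an open subset of $G\times G$, and its quotient by conjugation is the moduli space of super pairs of pants. Let $dg$ be the bi-invariant Haar--Berezin density on $G$, and let $dO$ be the Haar probability measure on $\ON$. As usual for densities, the even part of a Jacobian is taken in absolute value. Put
\[
J(\ell,O)=\frac{|1-e^{-\ell}|}{\det(I+e^{-\ell/2}O)},\qquad
j(\ell,O)=e^{(2-N)\ell/4}J(\ell,O)=\frac{2|\sinh(\ell/2)|}{\det(e^{\ell/4}I+e^{-\ell/4}O)}.
\]
Then
\begin{equation}\label{eq:sign}
j(-\ell,O)=\det(O)\,j(\ell,O).
\end{equation}
Suppose that $B$ has holonomy $O$ and eigenvalue $-e^{\ell/2}$ at a fixed point $p$. By \eqref{eq:action}, its derivative $D_pB$ satisfies $\Ber(1-D_pB)=J(\ell,O)$.

\begin{definition}
The \emph{pants measure} is the quotient density
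\[
d\varpi=\frac1{j(L,O)\,j(\ell_1,O_1)\,j(\ell_2,O_2)}\cdot\frac{dB_1\,dB_2}{dg}.
\]
\end{definition}

This follows the torsion prescription of \cite{SW,TW}: for each cuff, a square root of the Weyl Jacobian is removed from Haar measure.

Pairs of distinct super points form the homogeneous space $G/M$, where $M$ is the group of all $\Delta(t,U)$. Since $M$ acts on the tangent space with Berezinian $1$, there is an invariant density $\omega$. For finite points $p<q$, with $dp=dz\,d^N\zeta$, we may take
\begin{equation}\label{eq:omega}
\omega=\langle p,q\rangle^{N-2}\,dp\,dq.
\end{equation}
Indeed, invariance under $E_-$ and $\Delta$ forces this form up to an $\ON$-invariant function of the odd vector $(\zeta_q-\zeta_p)/\sqrt{\langle p,q\rangle}$. Such a function is constant.

\begin{lemma}\label{lem:weyl}
Fix $Y\in G$. Let $B$ vary so that $B$ and $BY^{-1}$ are hyperbolic, with respective fixed points $p$ and $q$ whose bodies are distinct. Let $-e^{\ell/2}$ be the eigenvalue of $B$ at $p$, and let $O$ be its action on $p^\perp/p$. Then, up to a constant,
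\[
dB=\Ber(1-D_pB)\,\Ber\left(1-D_q(BY^{-1})\right)\,\omega(p,q)\,d\ell\,dO.
\]
\end{lemma}
\begin{proof}
Regard $V=\delta B\,B^{-1}$ as a vector field on the space of super points. Evaluation at $p$ and $q$ maps the Lie superalgebra onto the sum of the two tangent spaces, and the kernel is the Lie algebra of the stabilizer $M_{pq}$. Haar density is the product of $\omega$ on the quotient and Haar density on the kernel. Differentiating the fixed point equations gives
\[
V(p)=(1-D_pB)\,\delta p,\qquad V(q)=\left(1-D_q(BY^{-1})\right)\delta q.
\]
For fixed $p$ and $q$, the conditions $Bp=p$ and $B(Y^{-1}q)=q$ describe a coset of $M_{pq}$, on which Haar density is $d\ell\,dO$. The Jacobian is therefore block triangular, with the stated Berezinian.
\end{proof}

\begin{prop}\label{prop:flat}
Take $v_0=\hat x_1^+$ in Proposition \ref{prop:pants}. Then $(L,\ell_1,\ell_2,O,O_1,\theta,\sigma)$ are coordinates on the moduli space, up to the simultaneous action of $\ON$. After a constant rescaling of $dg$,
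\[
d\varpi=dL\,d\ell_1\,d\ell_2\,dO\,dO_1\,d\theta\,d\sigma,\qquad\text{where}\quad\int\prod_{i=1}^N(\sigma_i\theta_i)\,d\theta\,d\sigma=1.
\]
In the coordinates with $v_0=\hat x_1^-$, the same formula holds with the extra factor $\det O_1$.
\end{prop}
\begin{proof}
We have $dB_1\,dB_2=dA\,dB_1$. Lemma \ref{lem:weyl} with $Y=1$ gives
\[
dA=J(L,O)J(-L,O)\,\omega\,dL\,dO.
\]
Conjugate $A$ to diagonal form. Apply the lemma again with $B=B_1$ and $Y=A$, so that $BY^{-1}=B_2^{-1}$. By \eqref{eq:omega},
\[
dB_1=J(\pm\ell_1,O_1)J(\ell_2,O_2)\,h_{01}^{N-2}\,dv_0\,dv_1\,d\ell_1\,dO_1.
\]

Now change variables from $(v_0,v_1)$ to $(h_{01},h_{12},\theta,\sigma)$. At fixed $\zeta_0,\zeta_1$, the map $(z_0,z_1)\mapsto(h_{01},h_{12})$ is affine with Jacobian $e^L-1$. The map $(\zeta_0,\zeta_1)\mapsto(\zeta_1-\zeta_0,\zeta_2-\zeta_1)$ is linear, with determinant $\det(I+e^{L/2}O)$ up to a sign depending only on $N$. Both maps are invertible. With $u=h_{12}/h_{01}$ we obtain, up to that sign,
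\[
h_{01}^{N-2}\,dv_0\,dv_1=\frac{h_{01}^{N-2}(h_{01}h_{12})^{-N/2}}{J(-L,O)}\,dh_{01}\,dh_{12}\,d\theta\,d\sigma
=\frac{u^{1-N/2}}{J(-L,O)}\,\frac{dh_{01}}{h_{01}}\,\frac{du}u\,d\theta\,d\sigma.
\]

By Proposition \ref{prop:pants}$(a)$, $u=e^{(L\pm\ell_1+\ell_2)/2}$. So $du/u$ may be replaced by $d\ell_2/2$, and $u^{1-N/2}$ turns the three remaining factors $J$ into $j(L,O)j(\pm\ell_1,O_1)j(\ell_2,O_2)$. The fixed points of $A$ together with $h_{01}$ parametrize the conjugating element in $G/\ON$, whose invariant density is $\omega\,dh_{01}/h_{01}$. Dividing by this leaves the stated coordinates and density. The last assertion follows from \eqref{eq:sign}.
\end{proof}

\section{Mirzakhani Kernels}

Let $\lambda$ be an irreducible representation of $\ON$, with character $\chi_\lambda$. Put $r=\lfloor N/2\rfloor$, and let $(\lambda_1,\dots,\lambda_r)$ be a highest weight of its restriction to $\mathfrak{so}_N$. Set
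\[
d_i=\tfrac N2-i,\qquad b_i=\lambda_i+d_i.
\]
The matrix $\theta\theta^T$ is antisymmetric and has square zero, so $R(\theta)^{-1}=\exp(\theta\theta^T)$. Taking this exponential in the enveloping algebra of $\mathfrak{so}_N$ defines elements $\Pf_I$ by
\[
Q(\theta)=\exp(\theta\theta^T)=\sum_{|I|\text{ even}}\theta_I\Pf_I,
\]
where $\theta_I$ is the increasing product over $I\subset\{1,\dots,N\}$. These are the noncommutative Pfaffians. In the representation $\lambda$, the element $Q(\theta)$ acts as $\lambda(R(\theta)^{-1})$. Put $C_k=(-1)^k\sum_{|I|=2k}\Pf_I^2$.

The following is a form of the Capelli identity of Molev and Nazarov \cite{MN}; see also \cite{IU}. We include a proof in our normalization.

\begin{lemma}\label{lem:capelli}
Each $C_k$ acts on $\lambda$ by a scalar, and for an indeterminate $y$,
\[
\sum_{k=0}^rC_k\prod_{i=k+1}^r(d_i^2-y)=\prod_{i=1}^r(b_i^2-y).
\]
\end{lemma}
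\begin{proof}
The element $C_k$ is $\ON$-invariant, and its symbol is $(-1)^k$ times the sum of the principal minors of size $2k$. By Harish-Chandra's theorem it acts by a symmetric polynomial in $b_1^2,\dots,b_r^2$ whose top-degree part is the $k$th elementary symmetric polynomial.

For $k\ge1$, this polynomial vanishes when $\lambda_k=\dots=\lambda_r=0$. Such a highest weight occurs in the polynomial functions of $k-1$ vectors $x_a\in\mathbb R^N$, on which $\theta\theta^T$ acts as $\sum_{a<k}(\theta\cdot x_a)(\theta\cdot\partial_a)$. All the operators $\theta\cdot x_a$ and $\theta\cdot\partial_a$ anticommute, because $\theta\cdot\theta=0$. Hence the $k$th power of this sum is zero, and $\Pf_I$ acts by zero for $|I|=2k$.

Let $C_k'$ be the coefficients in the expansion of the right side in the basis $\prod_{i>k}(d_i^2-y)$. Then $C_k'$ is symmetric in the $b_i^2$ and has the same top-degree part as $C_k$. It also vanishes when $b_i=d_i$ for all $i\ge k$, since the right side is then divisible by $\prod_{i\ge k}(d_i^2-y)$.

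Thus $C_k-C_k'$ is symmetric of degree less than $k$, so it is a polynomial in the first $k-1$ power sums of the $b_i^2$. These remain algebraically independent when $b_k,\dots,b_r$ are fixed. The difference vanishes on a Zariski dense set of $(b_1,\dots,b_{k-1})$, and is therefore zero.
\end{proof}

Let $\Phi_n(x)$ be the $n$th derivative of $\Phi(x,w)$ in $w$ at $w=0$. Explicitly,
\[
\Phi_0(x)=\log(1+e^{-2x}),\qquad\Phi_n(x)=\frac{(-1)^{n-1}(n-1)!}{(2\cosh x)^n}\quad(n\ge1).
\]
Define
\[
\Psi_\lambda(x)=\prod_{i=1}^r\left(b_i^2-\tfrac14\partial_x^2\right)\Phi_{N-2r}(x).
\]

\begin{lemma}\label{lem:berezin}
In the representation $\lambda$,
\[
\int\Phi(x,\sigma\cdot\theta)\,Q(\theta)Q(\sigma)\,d\theta\,d\sigma=\Psi_\lambda(x)\,\mathrm{Id}.
\]
\end{lemma}
\begin{proof}
We have $(\sigma\cdot\theta)^n/n!=\sum_{|I|=n}\prod_{i\in I}\sigma_i\theta_i$, and $\theta_I\sigma_I=(-1)^k\prod_{i\in I}\sigma_i\theta_i$ when $|I|=2k$. Extracting the top coefficient gives, for any smooth $f$,
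\begin{equation}\label{eq:top}
\int f(\sigma\cdot\theta)\,Q(\theta)Q(\sigma)\,d\theta\,d\sigma=\sum_{k=0}^rf^{(N-2k)}(0)\,C_k.
\end{equation}
Direct differentiation gives $\Phi_{n+2}=\frac14(n^2-\partial_x^2)\Phi_n$ for all $n\ge0$. Therefore
\[
\Phi_{N-2k}=\prod_{i>k}\left(d_i^2-\tfrac14\partial_x^2\right)\Phi_{N-2r}.
\]
Now apply Lemma \ref{lem:capelli} with $y=\frac14\partial_x^2$.
\end{proof}

\begin{definition}
Let $W$ be a function on the moduli space of super pairs of pants, and let $\lambda,\nu$ be irreducible representations of $\ON$. The \emph{kernel} $\langle W\rangle_{\lambda\nu}$ is the function of $(L,\ell_1,\ell_2,O)$, invariant under conjugation of $O$, such that
\[
\int W\,\chi_\lambda(O_1)\,\chi_\nu(O_2)\,f\,d\varpi=\int\langle W\rangle_{\lambda\nu}\,f\,dL\,d\ell_1\,d\ell_2\,dO
\]
for every smooth, compactly supported, conjugation-invariant $f(L,\ell_1,\ell_2,O)$.
\end{definition}

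\begin{theorem}\label{thm:kernel}
Put
\[
K_\lambda(s)=\frac{\chi_\lambda(O)}{\dim\lambda}\left[\det(O)\,\Psi_\lambda\!\left(\frac{s-L}4\right)-\Psi_\lambda\!\left(\frac{s+L}4\right)\right].
\]
Then the summands of Theorem \ref{thm:main} have the kernels
\begin{align*}
\langle\mathcal D\rangle_{\lambda\nu}&=2\,\delta_{\lambda,\nu}\,K_\lambda(\ell_1+\ell_2),\\
\langle\mathcal R\rangle_{\lambda\nu}&=\delta_{\lambda,\nu}\,K_\lambda(\ell_1+\ell_2)+\delta_{\lambda,\nu\otimes\det}\,K_\lambda(\ell_1-\ell_2).
\end{align*}
The pants volume $\langle1\rangle_{\lambda\nu}$ is $\delta_{\lambda,\nu}\,b_1^2\cdots b_r^2\,\chi_\lambda(O)/\dim\lambda$ for even $N$, and is zero for odd $N$.
\end{theorem}
\begin{proof}
We begin with the term of Proposition \ref{prop:pants}$(b)$ for $v_0=\hat x_1^+$, and integrate it in the coordinates of Proposition \ref{prop:flat}. It does not depend on $O_1$. By Proposition \ref{prop:pants}$(c)$, $O_2=R(\sigma)^{-1}OO_1^{-1}R(\theta)^{-1}$. Schur orthogonality gives
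\[
\int\chi_\lambda(O_1)\chi_\nu(O_2)\,dO_1=\frac{\delta_{\lambda,\nu}}{\dim\lambda}\tr\big(Q(\theta)Q(\sigma)\lambda(O)\big).
\]
By Lemma \ref{lem:berezin}, the integral of this trace against $\Phi(\frac{s+L}4,\sigma\cdot\theta)$ is $\chi_\lambda(O)\Psi_\lambda(\frac{s+L}4)$.

For the other half, substitute $\theta'=\sigma$ and $\sigma'=-O\theta$. Then $\sigma\cdot O\theta=\sigma'\cdot\theta'$ and $\prod\sigma_i'\theta_i'=\det(O)\prod\sigma_i\theta_i$. Since $\lambda(O)Q(\theta)=Q(O\theta)\lambda(O)$ and $Q$ is even,
\[
\tr\big(Q(\theta)Q(\sigma)\lambda(O)\big)=\tr\big(Q(\theta')Q(\sigma')\lambda(O)\big).
\]
The integral against $\Phi(\frac{s-L}4,\sigma\cdot O\theta)$ is therefore $\det(O)\chi_\lambda(O)\Psi_\lambda(\frac{s-L}4)$. So the first term of $\mathcal D$ and of $\mathcal R$ has kernel $\delta_{\lambda,\nu}K_\lambda(\ell_1+\ell_2)$.

The second term is the same expression for the pair $(B_2,AB_1A^{-1})$. Passing to this pair is the map $(A,B_1)\mapsto(A,AB_1^{-1})$. It preserves Haar density, because $G$ is unimodular and has an even number $2N$ of odd dimensions. So it preserves $d\varpi$ and exchanges the two cuffs. For $\mathcal D$ we get $\delta_{\lambda,\nu}K_\lambda(\ell_1+\ell_2)$ again.

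For $\mathcal R$, the second term uses the repelling fixed point of $B_2$. Then $s=\ell_1-\ell_2$, and the factor $\det O_2$ from Proposition \ref{prop:flat} replaces $\nu$ by $\nu\otimes\det$.

Finally, take $f=1$ in \eqref{eq:top}. The result is zero for odd $N$ and $C_r$ for even $N$. In the even case $d_r=0$, and Lemma \ref{lem:capelli} at $y=0$ gives $C_r=b_1^2\cdots b_r^2$.
\end{proof}

\section{Examples and Open Questions}

\begin{example}
The calculations also make sense for $N=0,1$, which gives two checks. For $N=0$ we recover Mirzakhani's kernel
\[
2K(s)=2\log\frac{e^{L/2}+e^{s/2}}{e^{-L/2}+e^{s/2}}.
\]
For $N=1$ and $O=1$ we get
\[
2K(s)=\frac1{\cosh\frac{s-L}4}-\frac1{\cosh\frac{s+L}4},
\]
which is $4\pi$ times the Stanford--Witten kernel $H(s,L)$ in the normalization of \cite{Nor}.
\end{example}

\begin{example}
For charge $q$ when $N=2$, spin $j$ when $N=3$, and $(b_1,b_2)=(\lambda_1+1,\lambda_2)$ when $N=4$, we have
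\begin{align*}
N=2:&\qquad\Psi(x)=q^2\log(1+e^{-2x})-\frac1{4\cosh^2x},\\
N=3:&\qquad\Psi(x)=\frac{j(j+1)}{2\cosh x}+\frac1{4\cosh^3x},\\
N=4:&\qquad\Psi(x)=b_1^2b_2^2\log(1+e^{-2x})-\frac{b_1^2+b_2^2-1}{4\cosh^2x}-\frac3{8\cosh^4x}.
\end{align*}
\end{example}

\begin{remark}
The standard Fourier transforms of $1/\cosh$ and $1/\cosh^2$ give
\begin{align*}
\int_{\mathbb R}e^{\mathrm ips}\,\partial_s^2\big[\Psi_\lambda(s/4)\big]\,ds&=\frac{\pi p\,\prod_k(4p^2+b_k^2)}{\sinh2\pi p}&&(N\text{ even}),\\
\int_{\mathbb R}e^{\mathrm ips}\,\Psi_\lambda(s/4)\,ds&=\frac{2\pi\prod_k(4p^2+b_k^2)}{\cosh2\pi p}&&(N\text{ odd}).
\end{align*}
For $N=2$ and $E=p^2+q^2/4$, the first expression is a constant multiple of $p$ divided by $\sinh(2\pi\sqrt{E-q^2/4})/E$. The latter is, up to normalization, the density of states of the matrix model in \cite{TW}. For $N\ge3$, Theorem \ref{thm:kernel} produces the analogous functions from the geometry of a pair of pants.
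\end{remark}

Two problems are left open.

\begin{question}\label{q:volumes}
Formally unfolding Theorem \ref{thm:main} over the moduli space of $S$ gives Mirzakhani's recursion with the kernels of Theorem \ref{thm:kernel}. Our estimates hold for a fixed super structure and do not control this integral near degenerate surfaces. For $N\ge2$, can the super volumes be regularized so that no boundary terms appear?
\end{question}

\begin{question}
The small $N=4$ theory discussed in \cite{TW} has structure group $\mathrm{PSU}(1,1|2)$, which is not covered here. Is there a version of Theorem \ref{thm:kernel} for it, with a unitary Capelli identity in place of Lemma \ref{lem:capelli}?
\end{question}

\end{document}
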